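\documentclass[12pt,a4paper]{amsart}
\usepackage[vmargin=80pt,hmargin=72pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\Ver}{Vert}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\pp}[2]{\frac{\partial #1}{\partial #2}}

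\title[Singular field theories and Hamiltonian sections]{Singular classical field theories and Lagrangian submanifolds generated by Hamiltonian sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The two sides of the Tulczyjew triple of a classical field theory are known to define the same Lagrangian submanifold when the Lagrangian is hyperregular. We show that, over a base of dimension at least two, this hypothesis can always be achieved. Every Lagrangian of order $k$ on any fibration differs by a total divergence from a hyperregular Lagrangian of order $k+1$, and $k+1$ is optimal. Every Lagrangian also becomes hyperregular and of first order after the introduction of auxiliary fields. In both cases the dynamics is generated by a global Hamiltonian section, without constraints. When the order and the fields are kept, we solve the local problem completely. For first order Lagrangians with fiberwise bounded Hessian on affine bundles we find the exact global obstruction, and we prove that it vanishes if the base has dimension at least $3$ and the rank is at least $18$.
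\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Tulczyjew's approach to Mechanics \cite{Tul}, the dynamics of a system is a Lagrangian submanifold of $T(T^*Q)$. A Lagrangian function on $TQ$ and a Hamiltonian function on $T^*Q$ are two ways of generating it, and one may pass from the first to the second when the Lagrangian is hyperregular. In general, a singular system cannot be brought into this situation. The Hamilton equations determine a motion from its initial data, while the solutions of a singular system may contain arbitrary functions.

In field theory, the configurations are the sections of a fibration $\pi\colon E\to M$. Let $m$ be the dimension of $M$ and $n$ that of the fibers. After earlier work in \cite{LMS}, Campos, Guzm\'an and Marrero \cite{CGM} constructed a Tulczyjew triple whose central space is premultisymplectic. A first order Lagrangian $L$ and a Hamiltonian section, with local Hamiltonian function $H$, define two $(m+1)$--Lagrangian submanifolds of that space,
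\[
S_L:\quad p^i_\alpha=\pp{L}{u^\alpha_i},\quad p^i_{\alpha i}=\pp{L}{u^\alpha},
\qquad\qquad
S_H:\quad u^\alpha_i=\pp{H}{p^i_\alpha},\quad p^i_{\alpha i}=-\pp{H}{u^\alpha}.
\]
These are the Euler-Lagrange and the Hamilton-De Donder-Weyl equations. The equivalence theorem of \cite{CGM} states that $S_L=S_H$ if $L$ is hyperregular and $H$ is its Legendre transform.

The hypothesis excludes electromagnetism, Yang-Mills theory and metric-affine gravity. Singular Lagrangians are covered by the triples of Grabowska \cite{Gra} and, in arbitrary order, of Grabowska and Vitagliano \cite{GV}. There, however, the Hamiltonian section is replaced by a generating family, which still depends on the velocities. A regularization based on coisotropic embeddings has recently been developed for a class of time-dependent mechanical systems in \cite{LISS}, where the extension to field theories is left for future work.

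Another approach goes back to Dedecker \cite{Ded}. If $m\geq2$, regularity depends on the Lepage form chosen to represent the variational problem. H\'elein and Kouneiher \cite{HK} observed that the Legendre correspondence of the Lepage-Dedecker theory is generically nondegenerate. The closest work to ours is that of Krupkov\'a and Smetanov\'a \cite{KS}, to whom we owe the idea of regularizing $L$ by adding a null Lagrangian that is quadratic in the velocities. They studied local regularizations of affine and quadratic Lagrangians, and they treated the Dirac and Maxwell fields on flat space. For higher order problems see \cite{Kru,Sme}, and for a recent study of the regularized Dirac field see \cite{NM}. As far as we know, the existence results in this direction are either local or restricted to particular Lagrangians.

One is led to ask which field theories are described, globally and without constraints, by a submanifold $S_H$. In this paper we prove that \emph{all of them are, provided that $m\geq2$}. Since $S_L$ itself has the form $S_H$ only when $L$ is hyperregular, $L$ must be replaced by an equivalent Lagrangian. Our results are the following.
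\begin{enumerate}
\item Any Lagrangian of order $k$, on any fibration with $m\ge2$, differs by a total divergence from a hyperregular one of order $k+1$. It is also equivalent, through auxiliary fields, to a hyperregular one of first order (Theorem \ref{th:main}). Both statements fail for $m=1$, and on no fibration can $k+1$ be lowered to $k$ (Proposition \ref{pr:sharp}).
\item If the order and the fields are kept, the local problem is solved for every Lagrangian and every $(m,n,k)$ (Theorem \ref{th:local}). For $m\geq 2$, obstructions occur only when $k=1$ and either $n=1$, or one of $m,n$ is $2$ and the other is odd. The latter cases are exceptions to \cite[Proposition 1]{KS}.
\item Under a boundedness condition on the Hessian, the order and the fields can be kept globally when $m,k\geq2$. For $k=1$ and $E$ affine there is exactly one obstruction, of a topological nature. It vanishes for bundles of principal connections and whenever $m\geq3$ and $n\geq18$ (Theorem \ref{th:global}).
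\end{enumerate}

In Section 2 we study the quadratic forms which occur as Hessians of null Lagrangians. Section 3 reviews the triple in the generality that we need. The main results are proved in Section 4, and Section 5 lists some questions that remain open. An appendix contains the proof of the topological existence theorem.

\section{Null forms}

We identify a quadratic form $G$ with its symmetric bilinear form, so that $G(z)=G(z,z)$. The following consequence of the Schur complement formula will be used twice.
\begin{itemize}
\item[$(*)$] If $Q$ is nondegenerate on $\ker G$, then $Q+tG$ is nondegenerate for all large $t$. The bound on $t$ is locally uniform in families in which $G$ has constant rank.
\end{itemize}

\subsection{Null forms on vector spaces}
Let $A$ and $B$ be real vector spaces of dimensions $a$ and $b$.

\begin{definition}
A quadratic form on $A\otimes B$ is \emph{null} if it vanishes on every tensor $\alpha\otimes\beta$. The space of null forms is denoted by $\NN(A,B)$.
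\end{definition}

The decomposition $S^2(A\otimes B)^*=(S^2A^*\otimes S^2B^*)\oplus(\Lambda^2A^*\otimes\Lambda^2B^*)$ shows that $\NN(A,B)=\Lambda^2A^*\otimes\Lambda^2B^*$. In components, the null forms are $G(z)=G^{ij}_{\sigma\tau}z^\sigma_iz^\tau_j$, with coefficients skew in $i,j$ and in $\sigma,\tau$. They are the linear combinations of the $2\times2$ minors of $z$.

\begin{example}[\textbf{The trace form}]\label{ex:trace}
Let $a\geq2$ and $B=A^*\otimes F$, with $F$ Euclidean. In an orthonormal basis of $F$, an element of $A\otimes B$ is a family $(z_l)$ of endomorphisms of $A$. The form
\[ G(z)=\sum_l\big(\tr(z_l^2)-(\tr z_l)^2\big) \]
is null and independent of that basis. It is nondegenerate. Indeed, the traceless symmetric, the skew and the scalar matrices are mutually orthogonal for $\tr(z^2)-(\tr z)^2$, which is positive definite on the first space and negative definite on the other two. For $F=\RR$, this form was used in \cite{KS} for the electromagnetic field.\hfill$\lhd$
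\end{example}

\begin{proposition}\label{pr:linear}
\leavevmode
\begin{enumerate}
\item Suppose that $a,b\geq2$, and that it is not the case that one of them is $2$ and the other is odd. Then $\NN(A,B)$ contains a nondegenerate form.
\item Suppose that $a=2$ and $b$ is odd, and let $Q$ be a quadratic form on $A\otimes B$. There is a null form $G$ with $Q+G$ nondegenerate if and only if $Q$ is nondegenerate on the plane $A\otimes\beta$ for some $\beta\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $a$ and $b$ are even, take the product of two symplectic forms. If $a=b=3$, use Example \ref{ex:trace}. In the remaining cases $(a-2)(b-2)>1$, and we use a Bertini-type argument.

On the open set of tensors $z$ of rank at least two, some minor is nonzero, so $(z,G)\mapsto G(z)$ is a submersion. By Sard's theorem, for almost every $G$, zero is a regular value of $z\mapsto G(z)$ on this set. Thus $\ker G$ contains no tensor of rank at least two. For $z$ of rank one, the condition $z\in\ker G$ consists of $(a-1)(b-1)$ independent linear equations on $G$. The lines spanned by such $z$ depend on $a+b-2<(a-1)(b-1)$ parameters. Hence almost every $G$ is nondegenerate.

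(2) The null forms are $\omega\otimes g$, with $\omega$ a fixed area form on $A$ and $g\in\Lambda^2B^*$. The kernel of $\omega\otimes g$ is $A\otimes\ker g$, and $\ker g\neq0$. If $Q$ is nondegenerate on $A\otimes\beta$, choose $g$ with kernel $\RR\beta$ and apply $(*)$.

Conversely, write $Q(\alpha\otimes\beta)=Q_{11}(\beta)\alpha_1^2+2Q_{12}(\beta)\alpha_1\alpha_2+Q_{22}(\beta)\alpha_2^2$, and assume that $Q_{11}Q_{22}=Q_{12}^2$ identically. If $Q_{11}=0$, then $Q_{12}=0$. Otherwise, write $Q_{12}/Q_{11}=l_2/l_1$ in lowest terms. Then $l_1^2$ divides $Q_{11}$, so $\deg l_1\le1$, and
\[ Q(\alpha\otimes\beta)=(Q_{11}/l_1^2)\,(l_1\alpha_1+l_2\alpha_2)^2 . \]
In all cases, up to a null form, either $Q=\ell^2\otimes q$ with $\ell\in A^*$ and $q\in S^2B^*$, or $Q=c\lambda^2$ with $c\in\RR$ and $\lambda\in(A\otimes B)^*$. In the first case, $\ker\ell\otimes\ker g$ lies in the kernel of $Q+\omega\otimes g$. In the second, $\ker\lambda\cap(A\otimes\ker g)$ does. Both spaces are nonzero.
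\end{proof}

For higher order theories, the Hessians are forms on the subspace $S^kA\otimes F$ of $A\otimes(S^{k-1}A\otimes F)$. Here there are no exceptional dimensions.

\begin{lemma}\label{le:sym}
Let $A$ and $F$ be Euclidean, with $a\geq2$, and let $k\geq2$. There is an $O(A)\times O(F)$--invariant form in $\NN(A,S^{k-1}A\otimes F)$ whose restriction to $S^kA\otimes F$ is nondegenerate.
\end{lemma}

\begin{proof}
It suffices to take $F=\RR$ and then sum over an orthonormal basis of $F$. Write $z=\sum e_i\otimes z_i$, with $(e_i)$ orthonormal and $z_i\in S^{k-1}A$. Let $\iota_i$ be the contraction with $e_i$, and put $s=\lfloor k/2\rfloor$. The invariant form
\[ G(z)=\sum_{r=0}^{s-1}\sum_{i,j}\Big(\langle\iota_j\tr^rz_i,\iota_i\tr^rz_j\rangle-\langle\iota_i\tr^rz_i,\iota_j\tr^rz_j\rangle\Big) \]
vanishes when $z_i=\xi_iy$, so it is null. For $z\in S^kA$, the term of index $r$ is $|\tr^rz|^2-|\tr^{r+1}z|^2$. Therefore
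\[ G(z)=|z|^2-|\tr^sz|^2=\langle(1-\Pi)z,z\rangle,\qquad \Pi=(\tr^s)^*\tr^s . \]
The map $\tr^s$ takes values in $\RR$ or in $A$. By invariance, $\tr^s(\tr^s)^*$ is a scalar $\lambda$. Thus $\Pi$ has rank at most $a$ and its eigenvalues lie in $\{0,\lambda\}$. If $1-\Pi$ were singular, $\Pi$ would be an orthogonal projector. Since $G(\xi^k)=0$, its image would contain all the powers $\xi^k$. These span $S^kA$, whose dimension is greater than $a$, a contradiction.
\end{proof}

\subsection{Null forms on vector bundles}
Let $W$ be a vector bundle of rank $n$ over a manifold $M$ of dimension $m$.

\begin{definition}
The bundle $W$ is \emph{admissible} if $\NN(T^*M,W)$ has a section which is nondegenerate at every point.
\end{definition}

\begin{example}\label{ex:adm}
By Example \ref{ex:trace}, $TM\otimes F$ is admissible for every vector bundle $F$ when $m\geq2$. Over an oriented surface, $W$ is admissible if and only if it is a symplectic vector bundle. The trivial bundle of rank two is admissible if and only if $M$ is almost complex, so it is not admissible over $S^4$.\hfill$\lhd$
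\end{example}

Thus, neither the condition $m\ge3$ nor a lower bound on $n$ can be omitted from the next result, which is proved in the appendix. Note that the bound does not depend on $m$.

\begin{theorem}\label{th:adm}
If $m\geq3$, every vector bundle of rank $n\geq18$ over $M$ is admissible.
\end{theorem}

\section{Tulczyjew's triple for field theories of arbitrary order}

From now on, $\pi\colon E\to M$ is a fibration (a surjective submersion) with $\dim M=m$ and fibers of dimension $n\geq1$. As in \cite{CGM}, $M$ carries a volume form $\eta$, and we use fibered coordinates $(x^i,u^\alpha)$ with $d^mx=\eta$. Norms are taken with respect to auxiliary metrics on $TM$ and on the vertical bundle $\Ver(\pi)$.

\subsection{Lagrangian formalism}
A \emph{Lagrangian of order $k\geq1$} is a smooth function $L$ on $J^k\pi$. The projection $J^k\pi\to J^{k-1}\pi$ is an affine bundle, modeled on the pullback of
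\[ C_k=S^kT^*M\otimes\Ver(\pi). \]
The first and second derivatives of $L$ along its fibers are a map $\leg_L\colon J^k\pi\to C_k^*$ over $J^{k-1}\pi$ and a quadratic form $\Hess L$ on $C_k$. The Lagrangian is \emph{regular} if $\Hess L$ is everywhere nondegenerate, and \emph{hyperregular} if $\leg_L$ is a diffeomorphism. Note that $L$ is also a Lagrangian of order $k+1$, and as such it has zero Hessian.

A Lagrangian is \emph{null} if its Euler-Lagrange expressions vanish identically. Two Lagrangians are \emph{equivalent} if their difference is null. If $R^id^{m-1}x_i$ is a horizontal $(m-1)$--form on a jet bundle and $D_i$ denotes the total derivative, the \emph{total divergence} $D_iR^i$ is null. The pullback of a total divergence by the prolongation of a fibered map over $M$ is again a total divergence. The next lemma is classical (see \cite{BCO}).

\begin{lemma}\label{le:null}
If $N$ is a null Lagrangian of order $k$, then $\Hess N$ vanishes on every tensor $\xi^k\otimes v$, and $N$ is a polynomial on each fiber of $J^k\pi\to J^{k-1}\pi$.
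\end{lemma}

\begin{proof}
The terms of order $2k$ in the Euler-Lagrange expressions are
\[ (-1)^k\sum_{|I|=|J|=k}\frac{\partial^2N}{\partial u^\alpha_I\partial u^\beta_J}\,u^\beta_{I+J}, \]
and they must vanish. Putting $u^\beta_{I+J}=\xi^{I+J}v^\beta$ and contracting with $v^\alpha$, we get the first assertion. In a basis of $C_k$ formed by tensors $\xi^k\otimes v$, the function $N$ is then affine in each variable separately. This gives the second.
\end{proof}

In the opposite direction, null forms may be realized globally by total divergences. We call a Lagrangian of order $k$ \emph{quadratic} if it has degree at most two on each fiber of $J^k\pi\to J^{k-1}\pi$.

\begin{lemma}\label{le:real}
\leavevmode
\begin{enumerate}
\item If $E=W$ is a vector bundle and $G$ is a section of $\NN(T^*M,W)$ over $M$, there is a quadratic total divergence of first order with Hessian $G$.
\item If $\pi$ is arbitrary, $k\geq2$ and $G$ is a section of $\NN(T^*M,C_{k-1})$ over $J^{k-2}\pi$, there is a quadratic total divergence of order $k$ with Hessian $G|_{C_k}$.
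\end{enumerate}
\end{lemma}

\begin{proof}
Let $y^\sigma$ be linear fiber coordinates on $W$ in case (1), and the coordinates $u^\alpha_I$ with $|I|=k-1$ in case (2). Put $y^\sigma_j=D_jy^\sigma$. Let $\chi$ be a member of a partition of unity subordinate to the charts, on $M$ in case (1) and on $E$ in case (2). Define $R^i=\frac12\chi\,G^{ij}_{\sigma\tau}y^\sigma y^\tau_j$, extended by zero. Since $G^{ij}_{\sigma\tau}$ is skew in $i,j$,
\[ D_iR^i=\tfrac12\chi\,G^{ij}_{\sigma\tau}y^\sigma_iy^\tau_j+\tfrac12D_i\big(\chi\,G^{ij}_{\sigma\tau}\big)\,y^\sigma y^\tau_j . \]
The last term is affine in the derivatives of highest order. Summing over the partition, we obtain the result.
\end{proof}

\begin{lemma}\label{le:contr}
Let $L$ and $N$ have order $k$. If $N$ is quadratic and regular, and
\[ \|(\Hess N)^{-1}\|\,\|\Hess L\|\le\tfrac12 \]
everywhere, then $L+N$ is hyperregular.
\end{lemma}

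\begin{proof}
Fix an origin in a fiber, and let $P$ be the constant Hessian of $N$ there. The map $P^{-1}\circ\leg_{L+N}$ is the identity plus a $\frac12$--Lipschitz map. It is therefore bijective and has invertible derivative. So $\leg_{L+N}$ is a bijective local diffeomorphism.
\end{proof}

\subsection{Hamiltonian formalism}
We use the triple of \cite{CGM} for the fibration $\varpi\colon Y=J^{k-1}\pi\to M$, with coordinates $(x^i,q^\sigma)$. For $k=1$, this is $\pi$ itself.

Let $\nu\colon\MM\varpi=\Lambda^m_2Y\to Y$ be the extended multimomentum bundle, with coordinates $(x^i,q^\sigma,p,p^i_\sigma)$. It is identified with the affine dual of $J^1\varpi$. Let $\mu\colon\MM\varpi\to\MM^\circ\varpi$ be the projection onto the reduced bundle, which forgets $p$. The triple is
\[ \Lambda^{m+1}_2J^1\varpi\ \xleftarrow{\ A_\varpi\ }\ J^1(\varpi\circ\nu)\ \xrightarrow{\ \flat_\Omega\ }\ \Lambda^{m+1}_2\MM\varpi . \]
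In the coordinates $(x^i,q^\sigma,p,p^i_\sigma,q^\sigma_j,p_j,p^i_{\sigma j})$ of the central space, the two morphisms are
\[ A_\varpi=(p^i_{\sigma i}\,dq^\sigma+p^i_\sigma\,dq^\sigma_i)\wedge\eta,\qquad
\flat_\Omega=(p^i_{\sigma i}\,dq^\sigma-dp-q^\sigma_i\,dp^i_\sigma)\wedge\eta . \]
They pull back the canonical multisymplectic forms to the same premultisymplectic form $\widetilde\Omega$.

A \emph{Hamiltonian section} is a section of $\mu$, locally $p=-H(x,q,p^i_\sigma)$. It corresponds to the density $\HH=(p+H)\eta$. By \cite[Section 4.2]{CGM}, the set $S_H=\flat_\Omega^{-1}(-d\HH(\MM\varpi))$ is an $(m+1)$--Lagrangian submanifold of $(J^1(\varpi\circ\nu),\widetilde\Omega)$. It is defined by the Hamilton-De Donder-Weyl equations
\begin{equation}\label{eq:SH}
q^\sigma_i=\pp{H}{p^i_\sigma},\qquad p^i_{\sigma i}=-\pp{H}{q^\sigma}.
\end{equation}

\subsection{Equivalence between both formalisms}
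The manifold $J^k\pi$ is an affine subbundle of $J^1\varpi$. Given $L$ of order $k$, let $S_L$ be the set of points of $J^1(\varpi\circ\nu)$ whose image under $A_\varpi$ lies over $J^k\pi$ and restricts to $dL\wedge\eta$ on $J^k\pi$. For $k=1$, this is the submanifold of \cite{CGM}. For $k\ge2$, it corresponds to the dynamics in the first triple of \cite{GV}. The following proposition is known in substance \cite{CGM,GV,Vit1,Vit2}, and we prove it in the form that we need.

\begin{proposition}\label{pr:triple}
Let $L$ be a Lagrangian of order $k$.
\begin{enumerate}
\item A section $\phi$ of $\pi$ over an open set solves the Euler-Lagrange equations if and only if it is the projection of a section $\tau$ of $\MM\varpi$, over the same set, such that $j^1\tau$ takes values in $S_L$. If $k=1$, then $\mu\circ\tau$ is unique.
\item There is a Hamiltonian section with $S_L=S_H$ if and only if $L$ is hyperregular. If $L$ is also quadratic, then $H$ has degree at most two in the momenta.
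\end{enumerate}
\end{proposition}

\begin{proof}
(1) The vertical tangent vectors of $J^k\pi\to M$ are the $k$--jets of variations. Hence $j^1\tau$ takes values in $S_L$ if and only if $\tau$ lies over some $j^{k-1}\phi$ and
\begin{equation}\label{eq:var}
\partial_i\big(p^i_\sigma\,(j^{k-1}X)^\sigma\big)=\delta L(X)
\end{equation}
for every vertical vector field $X$ along $\phi$. Here $\delta L(X)$ is the first variation of $L$. Integrating \eqref{eq:var} for compactly supported $X$, we obtain the Euler-Lagrange equations.

Conversely, let $\phi$ be a solution. In each chart, integration by parts gives $\delta L(X)\eta=dP_l(X)$, where $P_l$ is a linear differential operator of order at most $k-1$ with values in $(m-1)$--forms. For a subordinate partition of unity $(\chi_l)$ on the domain of $\phi$, the operator $P(X)=\sum_lP_l(\chi_lX)$ satisfies $dP(X)=\delta L(X)\eta$. It is a section of $\MM^\circ\varpi$ along $j^{k-1}\phi$, and any lift of it to $\MM\varpi$ satisfies \eqref{eq:var}. If $k=1$, then necessarily $p^i_\alpha=\partial L/\partial u^\alpha_i$.

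(2) Let $w$ be affine fiber coordinates of $J^k\pi\to Y$. The inclusion in $J^1\varpi$ reads $q^\sigma_i=\zeta^\sigma_i(x,q,w)$, with $\zeta$ affine and injective in $w$. Put $\EE=p^i_\sigma\zeta^\sigma_i-L$. A point lies in $S_L$ if and only if, for some $w$,
\begin{equation}\label{eq:SL}
\pp{\EE}{w}=0,\qquad q^\sigma_i=\pp{\EE}{p^i_\sigma},\qquad p^i_{\sigma i}=-\pp{\EE}{q^\sigma}.
\end{equation}
The first equation says that $\leg_L(w)=r(p^i_\sigma)$, where $r\colon\MM^\circ\varpi\to C_k^*$ is the epimorphism dual to the inclusion $C_k\subset T^*M\otimes\Ver(\varpi)$.

If $L$ is hyperregular, put $z(\omega)=\leg_L^{-1}(r(\mu(\omega)))$ and
\[ \HH(\omega)=\big(\langle\omega,z(\omega)\rangle-L(z(\omega))\big)\eta . \]
Then $H$ is the critical value of $\EE$ with respect to $w$, and \eqref{eq:SL} becomes \eqref{eq:SH}. If $L$ is quadratic, $z(\omega)$ is affine in the momenta, so $H$ has degree at most two.

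Conversely, suppose that $S_L=S_H$. For each value of the momenta, the equation $\leg_L(w)=r(p^i_\sigma)$ has exactly one solution. This solution is smooth, because it is determined by $\zeta^\sigma_i=\partial H/\partial p^i_\sigma$. Since $r$ has a smooth right inverse, $\leg_L$ is a diffeomorphism.
\end{proof}

\section{Equivalence between both formalisms for singular Lagrangians}

\subsection{Arbitrary Lagrangians}
We come to the main result. It makes no assumption on the rank or the growth of the Lagrangian, nor on the topology of the fibration.

\begin{theorem}\label{th:main}
Let $m\geq2$, and let $L$ be any Lagrangian of order $k$ on $\pi\colon E\to M$.
\begin{enumerate}
\item There is a total divergence $N$ such that $\widehat L=L+N$ is a quadratic hyperregular Lagrangian of order $k+1$ on $\pi$.
\item There are a composition of affine bundles $\rho\colon\widehat E\to E$ and a quadratic hyperregular Lagrangian $\widehat L$ of first order on $\pi\circ\rho$ with the following property. Over every open subset of $M$, the map $\widehat\phi\mapsto\rho\circ\widehat\phi$ is a bijection from the solutions of $\widehat L$ onto those of $L$, and its inverse is a differential operator.
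\end{enumerate}
In both cases, $S_{\widehat L}$ is the $(m+1)$--Lagrangian submanifold $S_H$ of a global Hamiltonian section, of degree at most two in the momenta. The solutions of the Euler-Lagrange equations of $L$ are exactly the projections of the solutions of the Hamilton-De Donder-Weyl equations of $H$. In case {\rm(2)}, this correspondence is one-to-one.
\end{theorem}

\begin{proof}
The final assertions follow from (1), (2) and Proposition \ref{pr:triple}.

(1) By Lemma \ref{le:sym}, the auxiliary metrics define a section of $\NN(T^*M,C_k)$ over $E$ which is nondegenerate on $C_{k+1}$. Lemma \ref{le:real}(2) realizes it as the Hessian of a quadratic total divergence $N$ of order $k+1$. Since $L$ does not depend on the derivatives of order $k+1$, the map $\leg_{L+N}=\leg_N$ is an affine isomorphism on each fiber.

(2) We first reduce to a Lagrangian which is affine in the velocities, by the usual method of multipliers. Extend $L$ from the closed submanifold $J^k\pi$ of $J^{k-1}(J^1\pi\to M)$ to a function $\widetilde L$ on the latter manifold. On the affine bundle $E_1=J^1\pi\times_E\MM^\circ\pi$ over $E$, with coordinates $(x^i,u^\alpha,v^\alpha_i,p^i_\alpha)$, consider the globally defined Lagrangian
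\[ L_1=\widetilde L\big(j^{k-1}(u,v)\big)+p^i_\alpha(u^\alpha_i-v^\alpha_i). \]
Its Euler-Lagrange equations are
\[ v^\alpha_i=\partial_iu^\alpha,\qquad p^i_\alpha=\frac{\delta\widetilde L}{\delta v^\alpha_i},\qquad \frac{\delta\widetilde L}{\delta u^\alpha}-\partial_ip^i_\alpha=0 . \]
The first two express $v$ and $p$ through derivatives of $u$. After this substitution, the third is $\delta L/\delta u^\alpha=0$, by the chain rule. So the solutions of $L_1$ and $L$ correspond as required. If $k\geq2$, then $L_1$ has order $k-1$. If $k=1$, then $L_1$ has order one and is affine in the velocities. After $k$ steps, we obtain an affine first order Lagrangian $L'$ on a fibration $\pi'\colon E'\to M$.

Next, we enlarge $E'$ until it is locally diffeomorphic to an admissible bundle. Choose an embedding $f\colon E'\to\RR^d$ and vector fields $Z_1,\dots,Z_l$ on $M$ without common zeros. Put $W=TM\otimes\RR^{dl}$ and
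\[ \iota\colon E'\to W,\qquad \iota(y)=\big(Z_s(\pi'(y))\otimes f(y)\big)_{s=1,\dots,l}. \]
This map is an immersion on each fiber. Let $F\to E'$ be the orthogonal complement of $T\iota(\Ver(\pi'))$ in $\pi'^*W$. The map $\Psi(y,w)=\iota(y)+w$ from $F$ to $W$ is fibered over $M$, and its differential is invertible along the zero section. Hence it is a local diffeomorphism on $\widehat E=\{|w|<\varepsilon(y)\}$, for some smooth $\varepsilon>0$. This disc bundle is isomorphic to $F$ as a fiber bundle over $E'$.

By Example \ref{ex:adm} and Lemma \ref{le:real}(1), there is a regular quadratic total divergence $N_0$ of first order on $W$. Define
\[ \widehat L=L'+\tfrac12|w|^2+N_0\circ j^1\Psi . \]
The first two terms are affine in the velocities, and $j^1\Psi$ is an affine isomorphism on each fiber. So $\widehat L$ is quadratic and regular, hence hyperregular. The last term is null. Using orthonormal frames of $F$, we see that the Euler-Lagrange equations of $\widehat L$ are those of $L'$ together with $w=0$.
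\end{proof}

\begin{example}[\textbf{A scalar field}]
Let $L(x,u,u_i)$ be any Lagrangian for a real field on $\RR^m$. The construction in (1) gives the classical divergence $N=\frac12\big(|\nabla^2u|^2-(\Delta u)^2\big)$. Let $p^i$ and $p^{ij}$ be the momenta of $u$ and $u_j$, and let $P$ be the symmetric part of $(p^{ij})$. Then
\[ H=p^iu_i-L(x,u,u_i)+\frac12\Big(|P|^2-\frac{(\tr P)^2}{m-1}\Big). \]
The denominator shows the role of the condition $m\geq2$.\hfill$\lhd$
\end{example}

\begin{proposition}\label{pr:sharp}
\leavevmode
\begin{enumerate}
\item If $m=1$, both parts of Theorem \ref{th:main} fail for $L=0$.
\item For every fibration and every $k\ge1$, there is a Lagrangian of order $k$ which is not equivalent to any regular Lagrangian of order $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $m=1$, the Euler-Lagrange equations of a regular Lagrangian are ordinary differential equations in normal form. Two solutions on an interval which agree on a subinterval therefore coincide. On the other hand, every section is a solution for $L=0$, and lifting by a differential operator preserves agreement on a subinterval.

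(2) Identify $J^k\pi$ with $C_k$ by choosing a section of $J^k\pi\to J^{k-1}\pi$. Put $L(z)=f(|z|^2)$, with $f(t)=e^t\sin t$. Then $\Hess L=2f'\id+4f''z\otimes z$. At the points where $\sin|z|^2=0$ and $\cos|z|^2=\pm1$, we get
\[ \pm\Hess L\geq2e^{|z|^2}\id . \]
By Lemma \ref{le:null}, the Hessian of a null Lagrangian $N$ of order $k$ grows polynomially on each fiber. So $\Hess(L+N)$ is positive definite at some points of the fiber and negative definite at others. As the fiber is connected, the Hessian is degenerate somewhere.
\end{proof}

\subsection{Keeping the order and the fields: the local problem}
The obstruction in Proposition \ref{pr:sharp}(2) comes from growth at infinity. We now determine what happens when it is absent. A Lagrangian $L$ of order $k$ is \emph{regularizable at $z\in J^k\pi$} if there is a null Lagrangian $N$ of order $k$, defined near $z$, such that $L+N$ is regular near $z$.

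\begin{theorem}\label{th:local}
Let $L$ be a Lagrangian of order $k$, and let $z\in J^k\pi$.
\begin{enumerate}
\item If $m=1$, or if $k=n=1$, then $L$ is regularizable at $z$ if and only if $\Hess L(z)$ is nondegenerate.
\item Suppose that $k=1$, that one of $m,n$ is $2$ and that the other is odd. Write the fiber of $T^*M\otimes\Ver(\pi)$ at $z$ as $A\otimes B$, where $A$ is the factor of dimension two. Then $L$ is regularizable at $z$ if and only if $\Hess L(z)$ is nondegenerate on $A\otimes\beta$ for some nonzero $\beta\in B$.
\item In all other cases, $L$ is regularizable at $z$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1), every element of $C_k$ has the form $\xi^k\otimes v$. So null Lagrangians have zero Hessian, by the first assertion of Lemma \ref{le:null}, whose proof is local.

For $k=1$, Lemma \ref{le:null} and Lemma \ref{le:real}(1), applied in a chart, show that the Hessians at $z$ of null Lagrangians are exactly the null forms. Thus (2) is Proposition \ref{pr:linear}(2).

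In case (3), there is a null Lagrangian $N$ which is regular at $z$. This follows from Proposition \ref{pr:linear}(1) if $k=1$, and from Lemmas \ref{le:sym} and \ref{le:real}(2) if $k\geq2$. Then $L+tN$ is regular near $z$ for large $t$.
\end{proof}

In particular, an affine first order Lagrangian with $m=3$ and $n=2$ is nowhere regularizable. Proposition 1 of \cite{KS} asserts that, for $n\geq2$, the Hessian of an affine or quadratic Lagrangian can always be made nondegenerate by adding a null form. The cases (1) and (2) above must be excluded from that statement.

\subsection{Keeping the order and the fields: the global problem}
Put $l=\max(k-2,0)$. We say that a Lagrangian of order $k$ is \emph{tame} if its Hessian is bounded on the preimage of every compact subset of $J^l\pi$. All affine and quadratic first order Lagrangians are tame.

\begin{theorem}\label{th:global}
Let $m\geq2$.
\begin{enumerate}
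\item On any fibration, every tame Lagrangian of order $k\geq2$ is equivalent to a hyperregular Lagrangian of order $k$.
\item Let $E$ be an affine bundle over $M$, modeled on $W$. The following conditions are equivalent:
\begin{enumerate}
\item every tame first order Lagrangian is equivalent to a hyperregular first order Lagrangian;
\item the zero Lagrangian is equivalent to a regular first order Lagrangian;
\item $W$ is admissible.
\end{enumerate}
\item These conditions hold if $W\cong TM\otimes F$ for some vector bundle $F$. They hold for every affine bundle if $m\geq3$ and $n\geq18$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $G$ be the section of $\NN(T^*M,C_{k-1})$ over $E$ given by Lemma \ref{le:sym}. Since $L$ is tame, there is a smooth function $f>0$ on $J^{k-2}\pi$ with $2\|(G|_{C_k})^{-1}\|\,\|\Hess L\|\le f$. Apply Lemma \ref{le:real}(2) to $fG$, and then Lemma \ref{le:contr}.

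(2) Clearly (a) implies (b). Suppose that $N$ is a regular null Lagrangian of first order, and let $\phi$ be a global section of $E$. By Lemma \ref{le:null}, the Hessian of $N$ along $j^1\phi$ is a nondegenerate section of $\NN(T^*M,W)$. So (b) implies (c).

Assume (c), and identify $E$ with $W$ by means of a section. Let $G$ be a nondegenerate section of $\NN(T^*M,W)$, and let $N_0$ be the total divergence given by Lemma \ref{le:real}(1). We must make $N_0$ large as a function of $u$. Multiplying it by such a function would destroy its nullity, so we use a radial dilation instead.

Fix a metric on $W$. For a tame $L$, there is a smooth function $f(x,t)>0$ on $M\times[0,\infty)$, nondecreasing in $t$, such that
\[ f(x,|u|^2)^2\geq2\,\|G_x^{-1}\|\,\|\Hess L(z)\|\qquad\text{for all }u\in W_x,\ z\in J^1_u\pi . \]
Indeed, a function of $t$ alone works over each compact subset of $M$, and these functions may be glued with a partition of unity on $M$. Define $\Phi\colon W\to W$ by $\Phi(u)=f(x,|u|^2)u$. Its fiber derivative
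\[ \Phi'=f\id+2\,\partial_tf\;u\otimes u \]
is symmetric and satisfies $\Phi'\geq f\id$. The Lagrangian $N=N_0\circ j^1\Phi$ is a quadratic total divergence, with Hessian $(\id\otimes\Phi')^*G$. Hence $\|(\Hess N)^{-1}\|\le f^{-2}\|G^{-1}\|$, and $L+N$ is hyperregular by Lemma \ref{le:contr}.

(3) This follows from Example \ref{ex:adm} and Theorem \ref{th:adm}.
\end{proof}

If $L$ is not tame, the theorem applies to its product with a compactly supported function. So, in the cases covered, given any compact subset of $J^k\pi$, some Lagrangian equivalent to $L$ agrees near that subset with a hyperregular one of order $k$.

\begin{example}[\textbf{Gauge fields}]
The bundle of connections of a principal bundle $P\to M$ is affine, modeled on $T^*M\otimes\mathrm{ad}P\cong TM\otimes\mathrm{ad}P$. The Yang-Mills Lagrangian is quadratic. Thus, for every such $P$ with $m\geq2$, the Yang-Mills equations are the Hamilton-De Donder-Weyl equations of a global Hamiltonian section. No gauge fixing and no additional field are needed.\hfill$\lhd$
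\end{example}

\begin{example}[\textbf{Metric-affine gravity}]
For $m=4$, the bundle of Lorentzian metrics and linear connections is open in an affine bundle of rank $10+64$. By Theorem \ref{th:adm} and Lemma \ref{le:real}(1), this affine bundle carries a regular quadratic total divergence of first order. The metric-affine Hilbert-Einstein Lagrangian is affine in the velocities, so its sum with that divergence is hyperregular.\hfill$\lhd$
\end{example}

\section{Conclusions and future work}

When $m\geq2$, hyperregularity imposes no restriction on the field equations. Every Lagrangian field theory is described by a Lagrangian submanifold which is generated, on the two sides of a Tulczyjew triple, by a Lagrangian and by a global Hamiltonian section. In particular, a hyperregular system may have gauge symmetries, or no solutions at all. The regularizations that we construct depend on auxiliary choices, and we do not claim that they are gauge invariant.

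Two questions about first order theories with a fixed set of fields remain open. First, we do not claim that the number $18$ in Theorem \ref{th:adm} is optimal, and it would be interesting to find the least possible bound. Second, the criterion of Theorem \ref{th:global}(2) covers only affine bundles. For other fibrations, the topology of the fiber enters as well. For instance, on $\RR^2\times S^4\to\RR^2$ no first order null Lagrangian is regular, since its Hessian would define a nondegenerate $2$--form on $S^4$. Theorem \ref{th:main} is not affected by these obstructions.

\appendix

\section{Existence of nondegenerate null forms}

Here we prove Theorem \ref{th:adm}. The degenerate null forms make up a hypersurface, which a generic section need not avoid. We shall construct instead a section of constant rank whose kernel is small and well placed, and then correct it on the kernel.

We use two standard forms of the transversality theorem \cite{Hir}. A section of a fiber bundle over $M$ can be perturbed so as to avoid finitely many submanifolds of codimension greater than $m$. In particular, a vector bundle has a section avoiding a subset which is given in each fiber by an invariant semialgebraic set of codimension greater than $m$.

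Let $A$ and $B$ be vector spaces of dimensions $a\geq2$ and $b$. A subspace $K\subset A\otimes B$ is \emph{free} if every quadratic form on $K$ is the restriction of a null form. Its \emph{prolongation}, as in the theory of tableaux, is
\[ K^{(1)}=(A\otimes K)\cap(S^2A\otimes B). \]
This is the kernel of the exterior product $A\otimes K\to\Lambda^2A\otimes B$, whose image we denote by $A\wedge K$.

\begin{lemma}\label{le:free}
If $K^{(1)}=0$, then $K$ is free.
\end{lemma}

\begin{proof}
Otherwise, some nonzero $T\in S^2K$ is annihilated by all null forms, that is, $T\in S^2A\otimes S^2B$. Regard $T$ as an element of $A\otimes B\otimes K$. Its contraction with any element of $B^*$ in the second factor lies in $K^{(1)}$. Hence $T=0$, a contradiction.
\end{proof}

\begin{lemma}\label{le:count}
Let $B_0\subset B$ have dimension $e\geq2$ and codimension $c$, with $1\le c\le e$. In the space of null forms vanishing on $A\otimes B_0$, those whose kernel is not free make up a semialgebraic set of codimension at least $\min\{a(e-c)+1,\,g_1,\,g_a\}$, where
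\[ g_1=a(c-1)-b+2,\qquad g_a=\frac{a+1}2\big(c(3a-2)-ab\big)+1 . \]
\end{lemma}

\begin{proof}
For such a form $G$, the pairing between $A\otimes(B/B_0)$ and $A\otimes B_0$ is given by a tensor
\[ \gamma\in\Lambda^2A^*\otimes(B/B_0)^*\otimes B_0^*, \]
and every $\gamma$ occurs. If $\ker G$ is not free, Lemma \ref{le:free} shows that one of the following holds:
\begin{itemize}
\item[(i)] some nonzero $z\in A\otimes(B/B_0)$ is orthogonal to $A\otimes B_0$;
\item[(ii)] the space $K=\ker G\cap(A\otimes B_0)$ satisfies $K^{(1)}\neq0$.
\end{itemize}
Both conditions persist after complexification. It is therefore enough to bound their codimensions over $\CC$.

Consider (ii). Let $P\subset K$ be minimal with $P^{(1)}\neq0$, and put $s=\dim P$. By minimality, each nonzero $T\in P^{(1)}$ is surjective as a map $A^*\to P$. Thus $1\le s\le a$, and $T\in A_0\otimes P$ for a subspace $A_0\subset A$ of dimension $s$. By symmetry, $T\in S^2A_0\otimes B_0$. It follows that $P\subset A_0\otimes B_0$ and, again by symmetry, that $P^{(1)}\subset A_0\otimes P$. So $P^{(1)}$ is a linear space of complex $s\times s$ matrices whose nonzero elements are all invertible. Every pencil contains a singular matrix, so $\dim P^{(1)}=1$ and $\dim(A\wedge P)=sa-1$.

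The subspace $P$ is determined by $A_0$ and the line through $T$. These depend on at most $s(a-s)+\binom{s+1}2e-1$ parameters. For fixed $P$, the condition $P\subset\ker G$ says that the $c$ components of $\gamma$ along $(B/B_0)^*$ vanish on $A\wedge P$. This gives $c(sa-1)$ independent linear equations. Hence (ii) has codimension at least the minimum, for $1\le s\le a$, of
\[ g(s)=c(sa-1)-s(a-s)-\binom{s+1}2e+1 . \]
As $e\geq2$, this function is concave. Its values at the endpoints are $g(1)=g_1$ and $g(a)=g_a$.

Consider (i). It says that the $e$ components of $\gamma$ along $B_0^*$ vanish on $A\wedge z$. If $z$ has rank one, this space has dimension $a-1$, and the line through $z$ depends on $a+c-2$ parameters. The resulting codimension is at least $e(a-1)-(a+c-2)$, which is at least $g_1$ because $e\geq c$. If $z$ has higher rank, then $\dim(A\wedge z)=a$, and the codimension is at least $ea-(ac-1)=a(e-c)+1$.
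\end{proof}

Now let $A$ and $B$ be vector bundles over $M$, of ranks $a$ and $b$.

\begin{lemma}\label{le:perturb}
Let $V\to M$ be a vector bundle of rank at most $ab-m$, with a nondegenerate quadratic form $\theta$. Suppose that there is a bundle map $F\colon A\otimes B\to V$ such that $F^*\theta$ is null and has free kernel at every point. Then $\NN(A,B)$ has a nondegenerate section.
\end{lemma}

\begin{proof}
Write $\NN=\NN(A,B)$, and consider the fibered map
\[ \Upsilon\colon\Hom(A\otimes B,V)\to S^2(A\otimes B)^*/\NN,\qquad \Upsilon(F)=F^*\theta\bmod\NN . \]
Put $G=F^*\theta$. For an endomorphism $\xi$ of $A\otimes B$, the curve $F\circ e^{t\xi}$ has constant rank. Along it, the derivative of $F^*\theta$ at $t=0$ is $G(\xi\cdot,\cdot)+G(\cdot,\xi\cdot)$. These derivatives are precisely the quadratic forms which vanish on $\ker G$. Together with $\NN$, they span all quadratic forms if and only if $\ker G$ is free.

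It follows that the set $\mathcal O$ of maps $F$ for which $\ker F^*\theta$ is free is open. Moreover, in each fiber, $\Upsilon$ is a submersion on $\mathcal O$ and on the intersection of $\mathcal O$ with each manifold of maps of fixed rank. Thus $\mathcal V=\mathcal O\cap\Upsilon^{-1}(0)$ is a smooth fiber bundle over $M$. If $v$ is the rank of $V$, the maps of rank $r<v$ form a submanifold of $\mathcal V$ of codimension
\[ (ab-r)(v-r)\geq m+1 . \]

By hypothesis, $\mathcal V$ has a section. After a perturbation inside $\mathcal V$, we may assume that $F$ is everywhere surjective. Then $G=F^*\theta$ is null, and $K=\ker G=\ker F$ is a vector subbundle with free fibers. The restriction $\NN\to S^2K^*$ is an epimorphism of vector bundles, so some section $G_1$ of $\NN$ is positive definite on $K$. By $(*)$, the form $G_1+tG$ is nondegenerate for a sufficiently large smooth function $t$ on $M$.
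\end{proof}

\begin{proof}[Proof of Theorem \ref{th:adm}]
Let $A$ and $B$ be the bundles $T^*M$ and $W$, ordered so that $a\le b$. Put
\[ c_0=\Big\lfloor\frac12\Big(b-\frac ma\Big)\Big\rfloor,\qquad U=A\otimes\RR^{c_0},\qquad V=U\oplus U^*, \]
and let $\theta$ be the quadratic form on $V$ given by the pairing. The rank of $V$ is $2ac_0\le ab-m$.

Consider pairs $(\varphi,\Gamma)$ with $\varphi\in\Hom(B,\RR^{c_0})$ and $\Gamma\in\Lambda^2A^*\otimes(\RR^{c_0})^*\otimes B^*$. Regard $\Gamma$ as a map $A\otimes B\to U^*$, and put $F=(\id\otimes\varphi,\Gamma)$. Then
\[ F^*\theta(z)=\langle\Gamma z,(\id\otimes\varphi)z\rangle \]
is null, because $\Gamma$ is skew in $A$. For fixed $\varphi$, the map $\Gamma\mapsto F^*\theta$ is linear, and its image is the space of all null forms vanishing on $A\otimes\ker\varphi$. By transversality and Lemma \ref{le:perturb}, it suffices to prove that the pairs for which $\ker F^*\theta$ is not free have codimension greater than $m$.

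The maps $\varphi$ of rank $c=c_0-j$ have codimension $j(b-c_0+j)$. Since $b-c_0>b/2\geq m/2$, this exceeds $m$ for $j\geq2$. For $j=0,1$, we apply Lemma \ref{le:count} with $B_0=\ker\varphi$ and $e=b-c$. We have $a(e-c)+1\geq a(b-2c_0)+1>m$. It remains to estimate $g_1$ and $g_a$.

Suppose that $m\le n$. Then $a=m$, $b=n$ and $c_0=\lfloor(n-1)/2\rfloor$. If $j=1$ and $m\le10$, the maps $\varphi$ already have codimension $n-c_0+1>10\geq m$. So we may assume that $j=0$, or that $j=1$ and $m\geq11$. From $c\geq n/2-1-j$ and $n\geq18$, we get
\begin{align*}
g_1&\geq\frac{(m-2)n}2-(2+j)m+2\geq(7-j)m-16>m,\\
c(3a-2)-ab&\geq\frac{(m-2)n}2-(1+j)(3m-2)\geq9m-18-(1+j)(3m-2)\geq2 .
\end{align*}
The second line gives $g_a\geq m+2$.

Suppose that $m>n$. Then $a=n\geq18$, $b=m\geq19$, and
\[ c\geq c_0-1>\frac{17}{36}m-2>\frac9{25}m . \]
In particular $c-1>m/4$, so $g_1>\frac{18}4m-m>m$. Finally,
\[ c(3a-2)-ab>\frac{2n-18}{25}\,m\geq\frac{18}{25}\,m, \]
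so $g_a>\frac{19}2\cdot\frac{18}{25}\,m>m$. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCO} J. M. Ball, J. C. Currie and P. J. Olver, \emph{Null Lagrangians, weak continuity, and variational problems of arbitrary order}, J. Funct. Anal. 41 (1981), 135--174.

\bibitem{CGM} C. M. Campos, E. Guzm\'an and J. C. Marrero, \emph{Classical field theories of first order and Lagrangian submanifolds of premultisymplectic manifolds}, J. Geom. Mech. 4 (2012), 1--26.

\bibitem{Ded} P. Dedecker, \emph{On the generalization of symplectic geometry to multiple integrals in the calculus of variations}, Lecture Notes in Math. 570, Springer, Berlin, 1977, 395--456.

\bibitem{Gra} K. Grabowska, \emph{A Tulczyjew triple for classical fields}, J. Phys. A 45 (2012), 145207; arXiv:1109.2533.

\bibitem{GV} K. Grabowska and L. Vitagliano, \emph{Tulczyjew triples in higher derivative field theory}, J. Geom. Mech. 7 (2015), 1--33; arXiv:1406.6503.

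\bibitem{HK} F. H\'elein and J. Kouneiher, \emph{Covariant Hamiltonian formalism for the calculus of variations with several variables: Lepage-Dedecker versus De Donder-Weyl}, Adv. Theor. Math. Phys. 8 (2004), 565--601.

\bibitem{Hir} M. W. Hirsch, \emph{Differential Topology}, Graduate Texts in Mathematics 33, Springer, New York, 1976.

\bibitem{Kru} O. Krupkov\'a, \emph{Hamiltonian field theory}, J. Geom. Phys. 43 (2002), 93--132.

\bibitem{KS} O. Krupkov\'a and D. Smetanov\'a, \emph{Legendre transformation for regularizable Lagrangians in field theory}, Lett. Math. Phys. 58 (2001), 189--204; arXiv:math-ph/0111004.

\bibitem{LISS} M. de Le\'on, R. Izquierdo-L\'opez, L. Schiavone and P. Soto-Mart\'in, \emph{Regularization of singular time-dependent Lagrangian systems}, arXiv:2603.24308.

\bibitem{LMS} M. de Le\'on, D. Mart\'in de Diego and A. Santamar\'ia-Merino, \emph{Tulczyjew's triples and Lagrangian submanifolds in classical field theories}, in Applied Differential Geometry and Mechanics, Academia Press, Gent, 2003, 21--47.

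\bibitem{NM} M. Netz-Marzola, D. Vasak, V. Denk, J. Struckmeier and H. Stoecker, \emph{Induced couplings and causal bounds from nondegenerate Dirac Lagrangians}, arXiv:2607.09738.

\bibitem{Sme} D. Smetanov\'a, \emph{On Hamilton $p_2$-equations in second-order field theory}, in Steps in Differential Geometry, Proceedings of the Colloquium on Differential Geometry, Debrecen, 2000.

\bibitem{Tul} W. M. Tulczyjew, \emph{Les sous-vari\'et\'es lagrangiennes et la dynamique hamiltonienne} and \emph{Les sous-vari\'et\'es lagrangiennes et la dynamique lagrangienne}, C. R. Acad. Sci. Paris S\'er. A 283 (1976), 15--18 and 675--678.

\bibitem{Vit1} L. Vitagliano, \emph{The Lagrangian-Hamiltonian formalism for higher order field theories}, J. Geom. Phys. 60 (2010), 857--873; arXiv:0905.4580.

\bibitem{Vit2} L. Vitagliano, \emph{The Hamilton-Jacobi formalism for higher order field theories}, arXiv:1003.5236.

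\end{thebibliography}

\end{document}
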